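\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{construction}[defin]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{X_{\kbar}}
\newcommand{\Ubar}{U_{\kbar}}
\newcommand{\galois}{\mathfrak{g}}
\DeclareMathOperator{\CaDiv}{CaDiv}
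\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Cox sheaves from homogeneous fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the theorems of Derenthal and Pieropan on the
  classification and existence of Cox rings, Cox sheaves and torsors over
  arbitrary fields. The main step recovers the Cox sheaf, without any choices,
  from the group of fractions of the nonzero homogeneous elements of a Cox ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Universal torsors entered arithmetic geometry through the descent theory of
Colliot-Th\'el\`ene and Sansuc \cite{CTS,Sko}. Cox rings arose independently,
first for toric varieties \cite{Cox} and then in greater generality
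\cite{HK,BH,Hau}. Over algebraically closed fields, the passage from one to
the other is described in \cite[\S1.6]{ADHL}.

Derenthal and Pieropan \cite{DP} axiomatized Cox rings and Cox sheaves over an
arbitrary field. They proved that these correspond to torsors under quasitori,
and they gave criteria for their existence. This article contains a simpler
proof of both results. We write down an inverse of the global sections functor
in Section~\ref{sec:closed}. It involves no choices, so it commutes with the
Galois action, and both theorems follow in Section~\ref{sec:nonclosed}.

\subsection{Cox rings of arbitrary type}\label{sec:setting}

Throughout, $\kbar$ is a separable closure of a field $k$, and
$\galois=\Gal(\kbar/k)$. All $\galois$-modules are discrete, and all algebras
are commutative and unital. We fix a $k$-variety $X$ such that $\Xbar$ is
integral and $\kbar[\Xbar]^\times=\kbar^\times$, and we write $K=\kbar(\Xbar)$.
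We also fix a finitely generated $\galois$-module $M$ with torsion prime to the
characteristic of $k$, and a homomorphism of $\galois$-modules
\[
  \lambda\colon M\to\Pic(\Xbar).
\]
This is the setting of \cite{DP}; in particular, $X$ need not be normal or
proper.

Let $G=\Spec\kbar[M]^\galois$ be the quasitorus with character group $M$. An
$X$-torsor $Y$ under $G$ has \emph{type} $\lambda$ if the $\Gm$-torsor
$m_*Y_\kbar$ has class $\lambda(m)$ for each $m\in M$. A Cox sheaf of type
$\lambda$ becomes over $\kbar$ an $M$-graded algebra whose part of degree $m$ is
an invertible sheaf of class $\lambda(m)$. A Cox ring is modeled on the global
sections of such an algebra, and it remembers the divisor of each nonzero
homogeneous element. See Definitions~\ref{def:ring}, \ref{def:sheaf} and
\ref{def:nonclosed}.

\subsection{Classification and existence}

The classification is \cite[Theorem~1.1]{DP}.

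\begin{theorem}\label{thm:classification}
  Let $X$ and $\lambda$ be as in Section~\ref{sec:setting}.
  \begin{enumerate}[label=(\arabic*)]
  \item Sending $\cR$ to $\Spec_X\cR$ is an anti-equivalence from the category
    of Cox sheaves of $X$ of type $\lambda$ to that of $X$-torsors of type
    $\lambda$.
  \item Suppose that effective classes generate $\lambda(M)$. Then sending
    $\cR$ to $\cR(X)$ is an equivalence from the category of Cox sheaves of $X$
    of type $\lambda$ to that of Cox rings of $X$ of type $\lambda$.
  \end{enumerate}
\end{theorem}

The existence criteria are \cite[Theorem~1.2]{DP}. To state them, we call a
pair of finite $\galois$-stable sets $\cM\subseteq M$ and
$\cD\subseteq\CaDiv(\Xbar)$ \emph{admissible} if $\cM$ generates $M$ and each
class in $\lambda(\cM)$ has a representative in $\cD$. The free abelian group on
$\{(m,D)\in\cM\times\cD:\lambda(m)=[D]\}$ then has projections $\varphi_\cM$ to
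$M$ and $\varphi_\cD$ to $\CaDiv(\Xbar)$. For a nonempty open $U\subseteq X$,
let $P_U$ be the group of classes of Cartier divisors on $\Xbar$ supported
outside $\Ubar$; this is the kernel of $\Pic(\Xbar)\to\Pic(\Ubar)$. We consider
the exact sequences of $\galois$-modules
\begin{gather}
  1\to\kbar^\times\to K^\times\to K^\times/\kbar^\times\to1,\label{eq:K}\\
  1\to\kbar^\times\to\kbar[\Ubar]^\times\to
  \kbar[\Ubar]^\times/\kbar^\times\to1.\label{eq:U}
\end{gather}
Splittings are always required to be $\galois$-equivariant.

\begin{theorem}\label{thm:existence}
  Let $X$ and $\lambda$ be as in Section~\ref{sec:setting}.
  \begin{enumerate}[label=(\Alph*)]
  \item The variety $X$ has a Cox sheaf, or equivalently a torsor, of type
    $\lambda$ exactly when some admissible pair admits an equivariant
    homomorphism $\chi\colon\ker(\varphi_\cM)\to K^\times$ with
    $\divi\circ\chi=\varphi_\cD$ on $\ker(\varphi_\cM)$. In that case, every
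    admissible pair admits one.
  \item Each of the following conditions implies that $X$ has a Cox sheaf, a
    Cox ring and a torsor of type $\lambda$:
    \begin{enumerate}[label=(\arabic*)]
    \item the sequence \eqref{eq:K} splits;
    \item the sequence \eqref{eq:U} splits for some $U$ with
      $\lambda(M)\subseteq P_U$;
    \item $X(k)\ne\emptyset$.
    \end{enumerate}
    In the other direction, suppose that $\Xbar$ is locally factorial and that
    $X$ has a Cox sheaf or a torsor of type $\lambda$. If $\lambda$ is
    injective, then \eqref{eq:U} splits for every $U$ with
    $P_U\subseteq\lambda(M)$. If $\lambda=\id_{\Pic(\Xbar)}$, then \eqref{eq:K}
    splits.
  \item If effective classes generate $\lambda(M)$ and $X$ has a Cox ring of
    type $\lambda$, then $X$ has a Cox sheaf of type $\lambda$.
  \end{enumerate}
\end{theorem}

In \cite[Proposition~3.22]{DP}, the two converses in (B) are proved for
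$P_U=\lambda(M)$ and for perfect $k$, respectively. The argument below does not
need $k$ to be perfect.

\subsection{The method and earlier work}

Theorem~\ref{thm:classification}(1) is a Galois-twisted form of Grothendieck's
description of torsors under diagonalizable groups
\cite[Expos\'e~VIII, \S4.1]{SGA3}. Hochenegger, Martinengo and Tonini \cite{HMT}
point out this relation for $k=\kbar$. We include the classical argument and
claim no novelty for it.

The simplification concerns the other statements. The only proof of
Theorem~\ref{thm:classification}(2) that we know is the one in \cite{DP}. It
uses the construction of a Cox sheaf from a finitely generated free group
$\Lambda$ mapping onto $M$, divisors attached to a basis of $\Lambda$, and a
character of the kernel. This construction goes back to \cite[\S3]{BH} and
\cite[\S2]{Hau}; see \cite[Construction~1.4.2.1]{ADHL} and
\cite[Construction~2.7]{DP}. Objects, morphisms and Galois actions are then
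transferred from rings to sheaves in three separate computations
\cite[Propositions~2.11, 2.16, 3.5]{DP}. Each introduces a system of correcting
constants and extends it from a monoid to a group.

Our observation is that the construction works for any abelian group $\Lambda$,
and that a Cox ring supplies a canonical one: the group of fractions of its
nonzero homogeneous elements. The character is the ratio of two elements of
equal degree. With this $\Lambda$, no constants have to be corrected, and the
three computations are replaced by Lemma~\ref{lem:ratio}. The rigidity behind
that lemma is already noted in \cite[Remark~2.5]{DP}.

The same construction gives all the sufficient conditions in
Theorem~\ref{thm:existence}. Here the character is normalized by a splitting or
a point, as in \cite[Constructions~3.20, 3.23]{DP} and
\cite[Construction~1.4.2.3]{ADHL}. All the necessary conditions come from one
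application of Hilbert's Theorem~90 to the group of homogeneous rational
sections of a Cox sheaf. This replaces \cite[Proposition~2.9]{DP}, the cocycle
computation in \cite[Proposition~3.19]{DP}, and the appeal to
\cite[Proposition~2.2.8]{CTS}. Homogeneous rational sections and their divisors
are familiar from \cite[\S1.5]{ADHL} and \cite{Bec}, and as semi-invariant
functions on torsors from \cite[\S2]{HS}. The use of Hilbert's Theorem~90 for
permutation modules of divisors comes from \cite[\S2.2]{CTS}.

\subsection{Prerequisites}

We take only definitions from \cite{DP}, and we use the following standard
facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:galois} If $\galois$ acts continuously and semilinearly on a
  $\kbar$-vector space $V$, then $V^\galois\otimes_k\kbar=V$. For every open
  subgroup $\mathfrak h\subseteq\galois$, we have
  $H^1(\mathfrak h,\kbar^\times)=0$. See \cite[\S2.3, \S4.3]{GS}.
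\item\label{F:flat} The following can be tested after a faithfully flat
  quasicompact base change: that a morphism of schemes is affine, smooth,
  faithfully flat or an isomorphism; that a quasicoherent sheaf is invertible;
  that a homomorphism of such sheaves is an isomorphism. See
  \cite[\S2, \S17.7]{EGA}.
\item\label{F:grading} For a quasicoherent $\OO_{\Xbar}$-algebra $\cR$, actions
  of $G_\kbar$ on $\Spec_{\Xbar}\cR$ over $\Xbar$ correspond to $M$-gradings of
  $\cR$, and equivariant morphisms correspond to graded homomorphisms. The
  coaction is $s\mapsto sT^m$ on $\cR_m$, where $(T^m)_{m\in M}$ is the
  standard basis of $\kbar[M]$. See \cite[Expos\'e~I, \S4.7.3]{SGA3}.
\item\label{F:weil} On a locally factorial variety, Cartier and Weil divisors
  coincide \cite[Proposition~II.6.11]{Har}.
\end{enumerate}

\section{Over separably closed fields}\label{sec:closed}

In this section, $k=\kbar$. We regard $\OO_X(D)$ as a subsheaf of the constant
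sheaf $K$. Our hypothesis on $X$ says that a nonzero rational function is
determined by its divisor up to a factor in $k^\times$. Put
\[
  M_\lambda\coloneqq\{(m,D)\in M\times\CaDiv(X):\lambda(m)=[D]\}.
\]
From now on, all Cox rings and Cox sheaves are of type $\lambda$. We recall
\cite[Definitions~2.1, 2.2]{DP}.

\begin{defin}\label{def:ring}
  A \emph{Cox ring} of $X$ consists of an $M$-graded $k$-algebra $R$, whose
  nonzero homogeneous elements form a multiplicative monoid $H(R)$, and a monoid
  homomorphism $\divi\colon H(R)\to\CaDiv(X)$. For each $(m,D)\in M_\lambda$,
  there must exist a $k$-linear bijection
  $\phi_{m,D}\colon R_m\to H^0(X,\OO_X(D))$ with
  $\divi(s)=D+\divi(\phi_{m,D}(s))$ for all $s\ne0$. A \emph{morphism} is a
  graded $k$-algebra homomorphism $R\to R'$ that maps $H(R)$ to $H(R')$ and
  preserves $\divi$.
\end{defin}

\begin{defin}\label{def:sheaf}
  A \emph{Cox sheaf} of $X$ is an $M$-graded $\OO_X$-algebra $\cR$ with
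  isomorphisms of $\OO_X$-modules $\phi_{m,D}\colon\cR_m\to\OO_X(D)$, for
  $(m,D)\in M_\lambda$, that turn each multiplication
  $\cR_m\otimes\cR_{m'}\to\cR_{m+m'}$ into a $k^\times$-multiple of the product
  $\OO_X(D)\otimes\OO_X(D')\to\OO_X(D+D')$. A \emph{morphism} is a graded
  $\OO_X$-algebra homomorphism.
\end{defin}

The automorphisms of an invertible sheaf on $X$ are the elements of $k^\times$.
So an $M$-graded $\OO_X$-algebra $\cR$ admits such $\phi_{m,D}$ if and only if
\begin{equation}\label{eq:strong}
  \text{all $\cR_m$ are invertible, all maps
    $\cR_m\otimes\cR_n\to\cR_{m+n}$ are isomorphisms,}
\end{equation}
and $[\cR_m]=\lambda(m)$ for all $m$. Morphisms do not refer to the
$\phi_{m,D}$, so we may drop them from the data.

By a torsor we mean a faithfully flat quasicompact morphism $\pi\colon Y\to X$
with a $G$-action over $X$ such that $Y\times G\to Y\times_XY$,
$(y,h)\mapsto(y,hy)$, is an isomorphism. Over any base field, \ref{F:flat} shows
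that $\pi$ is then affine and smooth, hence trivial locally in the \'etale
topology. As in \cite{DP}, the $\Gm$-torsor
$\Spec_X\bigoplus_{j\in\ZZ}\cL^{\otimes j}$ has class $[\cL]$.

\begin{prop}\label{prop:torsor}
  A quasicoherent $M$-graded $\OO_X$-algebra $\cR$ is a Cox sheaf if and only if
  $\pi\colon Y=\Spec_X\cR\to X$ is a torsor of type $\lambda$.
\end{prop}

\begin{proof}
  The morphism $Y\times G\to Y\times_XY$ corresponds to the direct sum, over all
  $m,n\in M$, of the multiplications $\cR_m\otimes\cR_n\to\cR_{m+n}T^n$. If
  \eqref{eq:strong} holds, this is an isomorphism $\cR\otimes\cR\to\cR[M]$, and
  $\cR$ is faithfully flat, being a direct sum of invertible sheaves. Thus $Y$
  is a torsor. Conversely, if $Y$ is a torsor, then $\pi^*\cR\cong\OO_Y[M]$ as
  graded algebras, and \eqref{eq:strong} follows by \ref{F:flat}.

  In this situation, multiplication defines a morphism
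  $Y\to\Spec_X\bigoplus_{j\in\ZZ}\cR_m^{\otimes j}$ that is equivariant along
  $m\colon G\to\Gm$. Hence $m_*Y$ has class $[\cR_m]$.
\end{proof}

We compare rings and sheaves through the following notion. The group $\Lambda$
need be neither free nor finitely generated, and we write it multiplicatively.

\begin{defin}\label{def:presentation}
  A \emph{presentation} of $\lambda$ is an abelian group $\Lambda$ with
  homomorphisms
  \[
    \Lambda\to M_\lambda,\quad a\mapsto(\deg a,D_a),
    \qquad\text{and}\qquad
    \chi\colon\Lambda_0\coloneqq\ker(\deg)\to K^\times,
  \]
  such that $\deg\colon\Lambda\to M$ is surjective and $\divi(\chi(a))=D_a$ for
  $a\in\Lambda_0$. A \emph{morphism} of presentations is a group homomorphism
  compatible with both maps.
\end{defin}

\begin{construction}\label{con:sheaf}
  Given a presentation $\Lambda$, let $(T^a)_{a\in\Lambda}$ be the standard
  basis of the group algebra $K[\Lambda]$, and put
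  \[
    F\coloneqq K[\Lambda]/(T^a-\chi(a):a\in\Lambda_0).
  \]
  For $a$ of degree $m$, the subsheaf $\cR^\Lambda_m\coloneqq\OO_X(D_a)T^a$ of
  the constant sheaf $F$ depends only on $m$, and
  $\cR^\Lambda\coloneqq\bigoplus_{m\in M}\cR^\Lambda_m$ is a Cox sheaf. A
  morphism $\psi\colon\Lambda\to\Lambda'$ induces an isomorphism
  $\cR^\Lambda\to\cR^{\Lambda'}$, $fT^a\mapsto fT^{\psi(a)}$.
\end{construction}

\begin{proof}
  Any system of representatives for $\Lambda/\Lambda_0=M$ is a basis of
  $K[\Lambda]$ over $K[\Lambda_0]$. Therefore
  $F=K[\Lambda]\otimes_{K[\Lambda_0],\chi}K$ is $M$-graded, and each $T^a$ is a
  $K$-basis of $F_{\deg a}$. If $\deg a=\deg b$, then $T^b=\chi(b/a)T^a$, where
  $\chi(b/a)$ has divisor $D_b-D_a$. Thus $\OO_X(D_b)T^b=\OO_X(D_a)T^a$. This
  sheaf is invertible of class $\lambda(\deg a)$. Condition \eqref{eq:strong}
  follows from $T^aT^b=T^{ab}$ and $D_a+D_b=D_{ab}$ for $a,b\in\Lambda$. The
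  last assertion holds because $\psi$ preserves $\deg$, $D$ and $\chi$.
\end{proof}

Every Cox sheaf has a canonical presentation.

\begin{lemma}\label{lem:sections}
  Let $\cR$ be a Cox sheaf, and let $E=E(\cR)$ be the set of nonzero homogeneous
  elements of its generic stalk. For $e\in E$ of degree $m$, let $D_e$ be its
  divisor as a rational section of $\cR_m$, characterized by
  $\cR_m=\OO_X(D_e)e$.
  \begin{enumerate}[label=(\arabic*)]
  \item The set $E$ is a group with $E_0=K^\times$. It is a presentation with
    $\chi=\id$, the map $fT^e\mapsto fe$ is an isomorphism $\cR^E\to\cR$, and
    the following sequence is exact:
    \begin{equation}\label{eq:E}
      1\to k^\times\to E\to M_\lambda\to0.
    \end{equation}
  \item With $\divi(s)\coloneqq D_s$, the algebra $\cR(X)$ is a Cox ring, and it
    depends functorially on $\cR$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By \eqref{eq:strong}, the graded parts of the generic stalk are $K$-lines,
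  and products of their nonzero elements are nonzero. So $E$ is a group that maps
  onto $M$ with kernel $K^\times$. We have $D_{ee'}=D_e+D_{e'}$ by
  \eqref{eq:strong}, and $D_{fe}=\divi(f)+D_e$ for $f\in K^\times$. Hence $E$ is
  a presentation and \eqref{eq:E} is exact. The isomorphism $\cR^E\cong\cR$
  restates the definition of $D_e$.

  (2) Since $X$ is noetherian, $\cR(X)=\bigoplus_m\cR_m(X)$. For
  $(m,D)\in M_\lambda$, take a preimage $e\in E$ and put
  $\phi_{m,D}(s)=se^{-1}$. This satisfies Definition~\ref{def:ring}. A morphism
  $\psi\colon\cR\to\cR'$ preserves units, so it maps $E(\cR)$ to $E(\cR')$. The
  inclusion $\psi(\cR_m)\subseteq\cR'_m$ gives
  $\OO_X(D_e)\subseteq\OO_X(D_{\psi(e)})$. Applying this to $e^{-1}$ as well, we
  obtain $D_e=D_{\psi(e)}$. Thus $\psi$ induces a morphism of Cox rings.
\end{proof}

To obtain a canonical presentation from a Cox ring, we need to divide two
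elements of the same degree.

\begin{lemma}\label{lem:ratio}
  Let $R$ be a Cox ring and $0\ne t\in R_m$. There is exactly one injective
  $k$-linear map $R_m\to K$, $s\mapsto(s:t)$, such that
  \[
    (t:t)=1\qquad\text{and}\qquad
    \divi(s:t)=\divi(s)-\divi(t)\quad\text{for all }s\ne0.
  \]
  Its image is $H^0(X,\OO_X(\divi(t)))$. For nonzero $s,t\in R_m$ and
  $s',t'\in R_{m'}$, we have
  \begin{equation}\label{eq:product}
    (ss':tt')=(s:t)(s':t').
  \end{equation}
\end{lemma}

\begin{proof}
  For any $D$ of class $\lambda(m)$, the map
  $(s:t)\coloneqq\phi_{m,D}(s)/\phi_{m,D}(t)$ has the required properties and
  the stated image. Let $\rho$ be another map with these properties. Comparing
  divisors gives $\rho(s)=c_s\cdot(s:t)$ with $c_s\in k^\times$ for each
  $s\ne0$. If $s\in kt$, then $c_s=1$. Otherwise $(s:t)$ and $1$ are linearly
  independent over $k$, and
  \[
    c_s\cdot(s:t)+1=\rho(s+t)=c_{s+t}\cdot\big((s:t)+1\big)
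  \]
  forces $c_s=c_{s+t}=1$. This proves uniqueness.

  The maps $s\mapsto(ss':tt')/(ts':tt')$ and $s'\mapsto(ts':tt')$ have the
  properties that characterize $(s:t)$ and $(s':t')$, respectively. Multiplying
  them gives \eqref{eq:product}.
\end{proof}

\begin{prop}\label{prop:inverse}
  Suppose that effective classes generate $\lambda(M)$. For a Cox ring $R$, the
  group of fractions $Q(R)$ of the monoid $H(R)$ is a presentation, with
  \[
    \deg(s/t)=\deg s-\deg t,\qquad D_{s/t}=\divi(s)-\divi(t),
  \]
  and $\chi(s/t)=(s:t)$ if $\deg s=\deg t$. The functors $R\mapsto\cR^{Q(R)}$
  and $\cR\mapsto\cR(X)$ are quasi-inverse, by the natural isomorphisms
  \begin{align*}
    \iota&\colon R\to\cR^{Q(R)}(X),& s&\mapsto T^s\quad(s\in H(R)),\\
    \varepsilon&\colon\cR^{Q(\cR(X))}\to\cR,& fT^{s/t}&\mapsto fst^{-1}.
  \end{align*}
\end{prop}

\begin{proof}
  We have $R_m\ne0$ if and only if $\lambda(m)$ is effective. These $m$ include
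  all of $\ker(\lambda)$, and their images generate $\lambda(M)$. So they
  generate $M$, and $\deg$ is surjective. By \eqref{eq:product}, the ratio
  $(s:t)$ is multiplicative and satisfies $(su:tu)=(s:t)$ for $u\in H(R)$. Hence
  $\chi$ is a well-defined homomorphism, and $Q(R)$ is a presentation. A
  morphism $\psi$ of Cox rings satisfies $(\psi(s):\psi(t))=(s:t)$ by the
  uniqueness in Lemma~\ref{lem:ratio}, so $Q$ is a functor.

  Put $\iota(0)=0$. If $0\ne t\in R_m$, then $\iota(s)=(s:t)T^t$ for all
  $s\in R_m$. By Lemma~\ref{lem:ratio}, this is a $k$-linear bijection from
  $R_m$ to
  \[
    H^0(X,\OO_X(\divi(t)))\,T^t=\cR^{Q(R)}_m(X).
  \]
  If $R_m=0$, then $\lambda(m)$ is not effective, and the target is zero too.
  Since $T^{st}=T^sT^t$, and since $T^s$ has divisor $\divi(s)$ by construction,
  $\iota$ is an isomorphism of Cox rings.

  For $R=\cR(X)$, uniqueness gives $(s:t)=st^{-1}$ in $E(\cR)$. So the inclusion
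  $H(R)\subseteq E(\cR)$ extends to a morphism of presentations
  $Q(R)\to E(\cR)$. Then $\varepsilon$ is the composite of the isomorphisms
  $\cR^{Q(R)}\to\cR^{E(\cR)}\to\cR$ from Construction~\ref{con:sheaf} and
  Lemma~\ref{lem:sections}.

  Finally, a morphism $\psi$ induces $fT^{s/t}\mapsto fT^{\psi(s)/\psi(t)}$, so
  the formulas for $\iota$ and $\varepsilon$ show that both are natural.
\end{proof}

\begin{example}
  Localizing $R$ alone would not suffice. Let $X=\PP^1\times\PP^1$ and $M=\ZZ$,
  with $\lambda(1)=[\OO(1,0)]$. Then $R=k[x_0,x_1]$ is a Cox ring, and its
  fractions of degree zero give only the proper subfield $k(x_0/x_1)$ of $K$.
  Lemma~\ref{lem:ratio} recovers the embedding of this subfield from $\divi$,
  and Construction~\ref{con:sheaf} extends scalars to $K$.
\end{example}

\section{Over nonclosed fields}\label{sec:nonclosed}

Now $k$ is arbitrary, and we apply Section~\ref{sec:closed} to $\Xbar$. We
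recall the notions of \cite[Definition~3.1, Remark~3.2, Definition~3.3]{DP}.

\begin{defin}\label{def:nonclosed}
  An \emph{equivariant} Cox ring or Cox sheaf of $\Xbar$ is one with a
  continuous semilinear action of $\galois$, compatible with the ring structure,
  such that each $g\in\galois$ carries the part of degree $m$ to the part of
  degree $gm$. For rings, one also requires $\divi(gs)=g\divi(s)$.

  A \emph{Cox ring} (\emph{Cox sheaf}) \emph{of $X$} is a $k$-algebra
  ($\OO_X$-algebra) whose base change to $\kbar$ is endowed with the structure
  of a Cox ring (Cox sheaf) of $\Xbar$ that is equivariant for the induced
  action. \emph{Morphisms} are the algebra homomorphisms that become morphisms
  of Cox rings (Cox sheaves) over $\kbar$.
\end{defin}

\begin{remark}
  For sheaves, \cite{DP} also asks that
  $g^{-1}\circ\phi_{gm,gD}\circ g\circ\phi_{m,D}^{-1}$ be an automorphism of
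  $\OO_{\Xbar}(D)$. This is automatic, as the composite is linear and bijective.
  For rings, the condition on degrees is made explicit only in
  \cite[Remark~3.2]{DP}, but it has to be part of the definition. Otherwise, for
  $X=\Spec\RR$ and $M=\ZZ$ with the sign action, $\RR[T^{\pm1}]$ with
  $\deg T=1$ would be a Cox ring with automorphism group $\RR^\times$, whereas
  the automorphism group of every torsor is the circle group.
\end{remark}

A Cox sheaf $\cR$ of $X$ is quasicoherent, since it is a direct summand of
$\cR\otimes_k\kbar$. We apply \ref{F:galois} to algebras, and to sections over
$\Ubar$ for affine open $U\subseteq X$. It shows that base change is an
equivalence from Cox rings (Cox sheaves) of $X$ to equivariant ones of $\Xbar$
with equivariant morphisms. These equivalences commute with taking global
sections.

We call a presentation $\Lambda$ \emph{equivariant} if it is a $\galois$-module
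and both maps in Definition~\ref{def:presentation} are equivariant.

\begin{lemma}\label{lem:equivariant}
  The constructions of Section~\ref{sec:closed} preserve equivariance:
  \begin{enumerate}[label=(\arabic*)]
  \item If a presentation $\Lambda$ is equivariant, then so is $\cR^\Lambda$,
    with $g(fT^a)=g(f)T^{ga}$. In particular, $X$ then has a Cox sheaf.
  \item If a Cox sheaf $\cR$ of $\Xbar$ is equivariant, then so are $E(\cR)$ and
    $\cR(\Xbar)$.
  \item If a Cox ring $R$ of $\Xbar$ is equivariant and effective classes
    generate $\lambda(M)$, then $Q(R)$ is equivariant.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The formula defines a continuous action on $K[\Lambda]$ that permutes the
  elements $T^a-\chi(a)$. The induced action on $F$ carries
  $\OO_{\Xbar}(D_a)T^a$ to $\OO_{\Xbar}(D_{ga})T^{ga}$.

  (2) Every element of the generic stalk is represented by a section over some
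  $\Ubar$, so $E(\cR)$ is a discrete $\galois$-module. Applying $g$ to
  $\cR_m=\OO_{\Xbar}(D_e)e$ gives $\cR_{gm}=\OO_{\Xbar}(gD_e)\,ge$. Hence
  $D_{ge}=gD_e$.

  (3) The action on $H(R)$ makes $Q(R)$ a discrete $\galois$-module, and
  $Q(R)\to M_\lambda$ is equivariant by definition. The map
  $s\mapsto g^{-1}(gs:gt)$ is $\kbar$-linear and has the properties in
  Lemma~\ref{lem:ratio}. Hence $(gs:gt)=g(s:t)$, so $\chi$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  (1) Torsors are affine over $X$, and $\Spec_X$ is an anti-equivalence from
  quasicoherent $\OO_X$-algebras to schemes affine over $X$. By \ref{F:galois},
  a $G$-action on $\Spec_X\cR$ over $X$ amounts to a coaction of $\kbar[M]$ on
  $\cR_\kbar$ that commutes with $\galois$. Since $g(sT^m)=g(s)T^{gm}$, this
  amounts by \ref{F:grading} to a grading of $\cR_\kbar$ for which $g$ carries
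  degree $m$ to degree $gm$. A morphism is $G$-equivariant if and only if it is
  graded over $\kbar$. The property of being a torsor of type $\lambda$ can be
  tested over $\kbar$, so Proposition~\ref{prop:torsor} completes the proof.

  (2) By Lemma~\ref{lem:equivariant}, the two functors of
  Proposition~\ref{prop:inverse} take equivariant objects to equivariant
  objects. The formula $g(fT^{s/t})=g(f)T^{gs/gt}$ shows that equivariant
  morphisms are preserved, and that $\iota$ and $\varepsilon$ are equivariant.
  So the equivariant categories are equivalent, and we conclude by descent.
\end{proof}

We turn to existence. A \emph{permutation module} is a $\galois$-module with a
$\galois$-stable $\ZZ$-basis, which may be infinite.

\begin{lemma}\label{lem:lift}
  Suppose that $X$ has a Cox sheaf $\cR$. Let $\Lambda$ be a permutation module
  with an equivariant homomorphism $\Lambda\to M_\lambda$,
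  $a\mapsto(\deg a,D_a)$. Then there is an equivariant homomorphism
  $\chi\colon\ker(\deg)\to K^\times$ with $\divi(\chi(a))=D_a$.
\end{lemma}

\begin{proof}
  Let $E=E(\cR_\kbar)$. By Lemma~\ref{lem:equivariant}(2), the sequence
  \eqref{eq:E} for $\Xbar$ is an exact sequence of $\galois$-modules. Choose one
  element $b$ in each orbit of the basis, and let $\mathfrak h$ be its
  stabilizer. As $H^1(\mathfrak h,\kbar^\times)=0$, the image of $b$ in
  $M_\lambda$ lifts to some $e_b\in E^{\mathfrak h}$. Then $gb\mapsto ge_b$
  defines an equivariant lift $\Lambda\to E$. Its restriction to $\ker(\deg)$
  takes values in $E_0=K^\times$ and is the required $\chi$.
\end{proof}

The criteria in Theorem~\ref{thm:existence}(B) are cases of a single statement.
Let $Z$ be a nonempty $\galois$-stable set of points of the scheme $\Xbar$. Let
$C_Z$ be the group of Cartier divisors whose support is disjoint from $Z$, and
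let $[C_Z]$ be its image in $\Pic(\Xbar)$. Put
$A_Z\coloneqq\bigcap_{z\in Z}\OO_{\Xbar,z}^\times\subseteq K^\times$. In the
sequence
\begin{equation}\label{eq:Z}
  1\to\kbar^\times\to A_Z\to A_Z/\kbar^\times\to1,
\end{equation}
the map $\divi$ identifies $A_Z/\kbar^\times$ with the group of principal
divisors in $C_Z$. So a splitting of \eqref{eq:Z} is the same as an equivariant
homomorphism $\chi$ from this group to $K^\times$ with $\divi(\chi(D))=D$.

\begin{prop}\label{prop:splitting}
  Let $Z$ be as above.
  \begin{enumerate}[label=(\arabic*)]
  \item If $\lambda(M)\subseteq[C_Z]$ and \eqref{eq:Z} splits, then $X$ has a
    Cox sheaf.
  \item Suppose that $\Xbar$ is locally factorial, $\lambda$ is injective and
    $[C_Z]\subseteq\lambda(M)$. If $X$ has a Cox sheaf, then \eqref{eq:Z}
    splits.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) The $\galois$-module $\Lambda=\{(m,D)\in M_\lambda:D\in C_Z\}$ maps onto
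  $M$, and $\Lambda_0$ is the group of principal divisors in $C_Z$. A splitting
  makes $\Lambda$ an equivariant presentation, and
  Lemma~\ref{lem:equivariant}(1) applies.

  (2) By \ref{F:weil}, $C_Z$ is the permutation module on the prime divisors
  disjoint from $Z$. Apply Lemma~\ref{lem:lift} to $C_Z\to M_\lambda$,
  $D\mapsto(\lambda^{-1}[D],D)$. Here $\ker(\deg)$ is the group of principal
  divisors in $C_Z$, so $\chi$ is a splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  By Theorem~\ref{thm:classification}(1), a Cox sheaf exists if and only if a
  torsor of type $\lambda$ does. By Lemma~\ref{lem:equivariant}(2), a Cox sheaf
  always yields a Cox ring.

  (A) Admissible pairs exist, because all $\galois$-orbits in $M$ and
  $\CaDiv(\Xbar)$ are finite. For such a pair, the common source $\Lambda$ of
  $\varphi_\cM$ and $\varphi_\cD$ is a permutation module that maps to
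  $M_\lambda$ and onto $M$. If $\chi$ exists, then $\Lambda$ is an equivariant
  presentation, and $X$ has a Cox sheaf by Lemma~\ref{lem:equivariant}(1). If
  $X$ has a Cox sheaf, then Lemma~\ref{lem:lift} gives $\chi$ for every
  admissible pair.

  (B) We apply Proposition~\ref{prop:splitting} to three sets $Z$. If $Z$
  consists of the generic point, then \eqref{eq:Z} is \eqref{eq:K} and
  $[C_Z]=\Pic(\Xbar)$. If $Z=\Ubar$, then \eqref{eq:Z} is \eqref{eq:U} and
  $[C_Z]=P_U$. This proves that (1) and (2) suffice, and it proves both
  converses. If $Z=\{x\}$ with $x\in X(k)$, then evaluation at $x$ is an
  equivariant retraction $A_Z\to\kbar^\times$, so \eqref{eq:Z} splits. Moreover,
  $[C_Z]=\Pic(\Xbar)$, since $D-\divi(f)\in C_Z$ for a local equation $f$ of $D$
  at $x$. Thus (3) suffices.

  (C) This is contained in Theorem~\ref{thm:classification}(2).
\end{proof}

\end{document}
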